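# Linear stability of Einstein-Gauss-Bonnet black holes: decay rates and the critical mass for graviton trapping

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how fast linear gravitational perturbations decay outside the static, asymptotically flat black holes of Einstein-Gauss-Bonnet gravity with positive coupling. We treat every mass, every dimension $D\ge5$, and tensor, vector and scalar perturbations together. In each dimension we find an explicit critical mass. At and above it, the local energy decays at least as fast as $t^{-2}$. Below it, every black hole without growing modes traps scalar gravitons, and the best uniform decay rate is exactly a power of $1/\ln t$. This slow regime is absent for $D=5$, fills a mass interval above the known instability for $D=6$, and extends down to zero mass for $D\ge7$. The same alternative between polynomial and logarithmic decay is proved for asymptotically flat Lovelock black holes of any order that are free of ghosts and of short wavelength instabilities.

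## I. INTRODUCTION

Einstein-Gauss-Bonnet (EGB) gravity is the simplest higher curvature member of Lovelock's family of theories with second order field equations [1]. In $D=n+2\ge5$ dimensions these theories have asymptotically flat black holes [2] with metric

$$
ds^2=-f(r)\,dt^2+\frac{dr^2}{f(r)}+r^2d\Omega_n^2 .\tag{1}
$$

In the EGB case they form, up to scale, a family labelled by a dimensionless mass $\tilde\mu$.

Dotti and Gleiser analyzed the tensor perturbations of this family and found an instability for $D=6$ [3]. Gleiser and Dotti then obtained the vector and scalar master equations, excluded growing vector modes, and found a scalar instability for $D=5$ [4]. The two instability thresholds were computed in [5]. Takahashi and Soda extended the master equations and the instability criteria to all Lovelock theories [6,7]. Numerical evolutions for $5\le D\le11$ show no other instability [8]; see [9] for recent quasinormal spectra.

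These works treat one harmonic at a time. A general perturbation contains infinitely many harmonics, and it can decay very slowly even if none of them grows. Reall, Tanahashi and Way [10] showed that each polarization propagates on its own effective metric. They also noticed that in some cases these metrics have stable circular orbits, which suggests slow decay (see also [11]). Gannouji et al. [12] recently studied such orbits and the local oscillator spectrum around them. To our knowledge, neither the exact mass range in which this happens nor any decay estimate at finite coupling has been published. For decay estimates in higher dimensional Einstein gravity, see [13].

In this paper we obtain both. The local energy of compactly supported perturbations behaves as follows.

| | Growing modes (known) | Exactly logarithmic decay | Decay at least as $t^{-2}$ |
|---|---|---|---|
| $D=5$ | $\frac32<\tilde\mu<\frac92+3\sqrt2$ | never | $\tilde\mu\ge\frac92+3\sqrt2$ |
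| $D=6$ | $\tilde\mu<\mu_c\simeq7.965$ | $\mu_c\le\tilde\mu<\mu_*\simeq34.6$ | $\tilde\mu\ge\mu_*$ |
| $D\ge7$ | never | $0<\tilde\mu<\mu_*$ | $\tilde\mu\ge\mu_*$ |

The precise statements are Theorems 1 and 2, and $\mu_*$ is given by (35) and (36).

Several of our tools are known. The S-deformation is due to Ishibashi and Kodama [14]. Logarithmic upper bounds for scalar waves go back to [15], lower bounds are obtained from quasimodes as in [16], and the conformal energy is used as in [17]. Christianson [18] proved a related resolvent dichotomy for the Laplacian on warped products. These results do not cover the gravitational potentials, which need not be positive and, in the scalar case, depend nonlinearly on the harmonic eigenvalue.

Section II recalls the master equations and defines the decay rate. Section III shows that the conserved energy is positive, uniformly in the harmonic. Section IV proves the decay alternative in any Lovelock theory. Section V locates the transition in EGB gravity, and Section VI gives our conclusions.

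## II. PERTURBATIONS OF STATIC LOVELOCK BLACK HOLES

The vacuum equations for (1) reduce to [2]

$$
f=1-r^2\psi,\qquad W(\psi)=\frac{m}{r^{n+1}},\tag{2}
$$

where $W=\psi+O(\psi^2)$ is a polynomial fixed by the couplings. We take $m>0$ and the branch with $\psi\to0$ at infinity. The horizon radius $r_H$ is the largest zero of $f$. For EGB gravity, in the conventions of [4],

$$
W=\psi+a\psi^2,\qquad a=\frac{(n-1)(n-2)\alpha}{2},\qquad m=\frac{2\mu}{n},\qquad \tilde\mu=\frac{\mu}{\alpha^{(n-1)/2}} .\tag{3}
$$

A prime denotes $d/dr$, and $\theta=r\,d/dr$. We assume that the exterior is regular and free of ghosts:

$$
T:=r^{n-1}\frac{dW}{d\psi}>0,\qquad T'>0\qquad(r\ge r_H).\tag{4}
$$

Define

$$
v=\frac{\theta T}{T},\qquad \tau=\frac{(n+1)m}{T},\qquad Q=\frac{v\tau}{\theta f},\qquad \gamma=\frac{\theta f}{f}.\tag{5}
$$

Differentiating (2) gives

$$
\theta f=\tau-2(1-f),\qquad \theta\tau=-v\tau,\qquad \theta^2f=(2-Q)\,\theta f .\tag{6}
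$$

The first two relations imply $\theta(r^{-2}\theta f)=-v\tau/r^2<0$. Since $r^{-2}\theta f\to0$ at infinity, $f'>0$ for $r\ge r_H$. Thus $Q$ is finite and positive, and $\kappa:=f'(r_H)>0$.

### A. Master equations

The angular propagation of the three types $A=\mathrm T,\mathrm V,\mathrm S$ is governed by

$$
B_{\rm T}=\frac{rT''}{T'}=v-1+\frac{\theta v}{v},\qquad B_{\rm V}=v,\qquad B_{\rm S}=2v-B_{\rm T},\qquad U_A=\frac{fB_A}{r^2}.\tag{7}
$$

At infinity the $B_A$ tend to $n-2$, $n-1$ and $n$. The critical points of $U_A$ are the circular graviton orbits of [10].

We consider all harmonics with $\ell\ge2$. The remaining ones change the mass or the angular momenta, or are pure gauge. Let $x$ be the tortoise coordinate, $dx=dr/f$. Each harmonic is described by a gauge invariant function $u(t,x)$ that satisfies

$$
u_{tt}+\mathcal Hu=0,\qquad \mathcal H=-\partial_x^2+V .\tag{8}
$$

We take the potentials from Eqs. (4.7), (5.8) and (6.19) of [6], which generalize those of [3,4]. With

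$$
\lambda_{\rm T}=\frac{\ell(\ell+n-1)}{n-2},\qquad \lambda_{\rm V}=\frac{(\ell-1)(\ell+n)}{n-1},\qquad \lambda_{\rm S}=\frac{\ell(\ell+n-1)}{n},
$$

$$
K=r\sqrt{T'},\qquad \beta=\lambda_{\rm S}-1+\frac\tau2=\lambda_{\rm S}-f+\frac{\theta f}{2},\qquad Y=\frac{\beta T}{K},\tag{9}
$$

they read

$$
\begin{gathered}
V_{\rm T}=\lambda_{\rm T}U_{\rm T}+\frac{K_{xx}}{K},\qquad
V_{\rm V}=\lambda_{\rm V}U_{\rm V}+K\,(K^{-1})_{xx},\\
V_{\rm S}=\lambda_{\rm S}\frac{f}{r^2}\Big(B_{\rm S}-\frac{v\tau}{\beta}\Big)+Y\,(Y^{-1})_{xx}.
\end{gathered}\tag{10}
$$

We drop the label $A$ when an argument applies to all three types. Note that $\lambda>1$.

If $U<0$ somewhere, a fixed test function supported there has negative expectation value of $\mathcal H$ for large $\ell$. This is the instability of [3-5,7]. In Sections III and IV we therefore assume

$$
B_{\rm T}\ge0,\qquad B_{\rm S}\ge0\qquad(r\ge r_H).\tag{11}
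$$

Zeros are allowed.

### B. Energies and decay rate

The conserved energy and the local energy of one harmonic are

$$
E=\int_{\mathbb R}(u_t^2+u_x^2+Vu^2)\,dx,\qquad
E_R(t)=\int_{-R}^{R}(u_t^2+u_x^2+Zu^2)\,dx,\qquad Z=\lambda U+\frac f{r^2}.\tag{12}
$$

For a general perturbation we sum over an orthonormal basis of harmonics of all three types. For $k>0$ the uniform decay rate is

$$
d_k(t)=\sup\frac{\sum E_R(t)}{\sum\ell^{2k}E},\tag{13}
$$

where the supremum is over nonzero smooth initial data supported in $|x|\le R$. The denominator is the initial energy with $k$ extra angular derivatives.

We say that $U$ has a *well* if there are $x_1<x_2<x_3$ with $U(x_2)<\min\{U(x_1),U(x_3)\}$.

The letters $c,C$ denote positive constants. They may depend on the black hole, on $R$ and on $k$, but not on $\ell$, the time, the frequency or the solution. In Sections III and IV we set $r_H=1$.

## III. S-DEFORMATION AND UNIFORM BOUNDEDNESS

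For any smooth $S$, integration by parts gives [14]

$$
E=\int\big[u_t^2+(u_x+Su)^2+Pu^2\big]dx,\qquad P=V+S_x-S^2 .\tag{14}
$$

The choices $S=-K_x/K$ for tensors and $S=K_x/K$ for vectors give $P=\lambda U$ [3,4]. For scalars, the choice $S=Y_x/Y$ of [7] does not give a definite sign. We use instead

$$
S=\frac{Y_x}{Y}+\frac{\lambda j\xi}{r},\qquad \xi=\frac{fQ}{\beta},\qquad j=\frac1{1+\xi}.\tag{15}
$$

From (5)-(7) and (9) we have $v\tau/\beta=\gamma\xi$ and $\theta\ln(v\tau)=1-B_{\rm S}$. Hence $\theta\ln Q=Q-1-B_{\rm S}$, and

$$
2\theta\ln Y=B_{\rm S}-2-\gamma\xi,\qquad \theta\ln\xi=\gamma+Q-1-B_{\rm S}+\tfrac12\gamma\xi .
$$

Using also $\theta(j\xi)=j^2\theta\xi$ and $\beta/f=\lambda/f-1+\gamma/2$, we find

$$
\begin{aligned}
\frac{r^2P}{\lambda f}&=B_{\rm S}-\gamma\xi+j^2\xi\,\theta\ln\xi-j\xi-2j\xi\,\theta\ln Y-\frac{\lambda j^2\xi^2}{f}\\
&=j^2\Big[(1+\xi)(B_{\rm S}-\gamma\xi+\xi)+\xi\,\theta\ln\xi-\frac{\lambda\xi^2}{f}\Big]\\
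&=j^2\Big[B_{\rm S}+\xi\Big(Q-\frac{\xi\beta}{f}\Big)\Big]=j^2B_{\rm S}.
\end{aligned}
$$

Setting $j=1$ for tensors and vectors, we have in all three cases

$$
P=\lambda j^2U\ge0 .\tag{16}
$$

We next collect bounds that are uniform in $\ell$. The functions $f,v,\tau,Q,B_A$ are analytic in $1/r$ on the closed interval $[0,1]$, and they differ from their limits at infinity by $O(r^{-2})$. In particular each $B_A$ has finitely many zeros, all of finite order. The functions $j$, $rS/f$ and $r^2(V-\lambda U)/f$ are smooth in $(1/r,1/\lambda)$ on a compact rectangle, because $\beta/\lambda_{\rm S}\ge1/2$. Therefore

$$
c\le j\le1,\quad |j_x|\le Cf,\quad |S|\le\frac{Cf}{r},\quad |V-\lambda U|\le\frac{Cf}{r^2},\quad |V|+|V_x|\le C\lambda f .\tag{17}
$$

Moreover $f\le Ce^{\kappa x}$. At infinity,

$$
V=\frac{(\ell+\frac n2)(\ell+\frac n2-1)}{r^2}+O(\lambda r^{-4}),\tag{18}
$$

and this expansion may be differentiated.

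Choose $X$ so that $U\ge c/r^2$ for $x\ge X$. By (14) and (16), $E$ controls both $\int_X^\infty u^2r^{-2}dx$ and $\int(u_x+Su)^2dx$. The integral of $|S|$ over $x\le X+1$ is bounded. Integrating $u_x+Su$ from a suitable point of $[X,X+1]$ thus gives

$$
u(t,x)^2\le C(1+|x|)\,E\qquad(x\le X).\tag{19}
$$

It follows that $\int fr^{-2}u^2dx\le CE$. With (17) we conclude that

$$
cE\le\int_{\mathbb R}(u_t^2+u_x^2+Zu^2)\,dx\le CE .\tag{20}
$$

The energy of every perturbation is therefore uniformly bounded in time. Also, $\mathcal H$ has neither negative spectrum nor a zero eigenvalue.

## IV. DECAY OF PERTURBATIONS IN LOVELOCK GRAVITY

### A. An integrated estimate

We first show that, for any fixed large $X$ and any smooth compactly supported data,

$$
\int_{\mathbb R}u(t,x)^2dt\le\Gamma\,(1+x^2)\,E\quad(x\le X),\qquad
\Gamma=\begin{cases}Ce^{C\ell}&\text{in all cases},\\ C&\text{if $U$ has no well.}\end{cases}\tag{21}
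$$

The constants do not depend on the support of the data.

We use the eigenfunction expansion for a real potential $V\in L^1(\mathbb R)$ [19]. For each $\omega>0$ there are two scattering solutions $\phi_1,\phi_2$ of $\mathcal H\phi=\omega^2\phi$, with a unit wave incident from the left or from the right. The map $u\mapsto\hat u_i=(2\pi)^{-1/2}\int\bar\phi_iu\,dx$ is unitary from the orthogonal complement of the bound states onto $L^2(\mathbb R^+)^2$, and it turns $\mathcal H$ into multiplication by $\omega^2$.

At each end, $\phi_i$ is asymptotic to a combination of $e^{\pm i\omega x}$ with coefficients of modulus at most one. It never vanishes, since its conserved current is nonzero.

Here there are no bound states, so $E=\sum_i\int(\omega^2|\hat u_i|^2+|\partial_t\hat u_i|^2)\,d\omega$. By Plancherel's theorem in $t$, (21) follows once we show that both scattering solutions obey

$$
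|\phi(x,\omega)|\le\Gamma^{1/2}\,\omega\,(1+|x|)\qquad(x\le X).\tag{22}
$$

*Low frequencies.* We modify $S$ in two ways.

First we replace it by $\zeta S$, where $\zeta$ is a fixed smooth function of $\epsilon\ln r$ that decreases from $1$ to $0$ on $1\le\epsilon\ln r\le2$. This replaces $P$ by

$$
\zeta P+(1-\zeta)V+\zeta(1-\zeta)S^2+\zeta_xS .
$$

The last term is $O(\epsilon r^{-2})$. For a small fixed $\epsilon$, the new potential is at least $c\lambda/r^2$ wherever $\zeta\ne1$.

Second, if $U$ has zeros $x_i$, we add to $S$ a term $\epsilon'\sigma$, where $\sigma$ is smooth, has compact support, and equals $x-x_i$ near each $x_i$. This adds $\epsilon'(\sigma_x-2S\sigma)-\epsilon'^2\sigma^2$ to $P$. The addition is at least $\epsilon'/2$ on fixed neighborhoods of the zeros, and it is $O(\epsilon')$ elsewhere.

For a small fixed $\epsilon'$ and large $X$, the modified pair $\tilde S,\tilde P$ has the following properties.

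- Both functions vanish at $\pm\infty$, and $\int|\tilde S|\,dx\le C$.
- $\tilde P$ decreases for $x\ge X$, by (18). It increases for $x\le-X$, because $(\ln U)_x$ tends to a positive multiple of $\kappa$ while $j_x=O(f)$.
- $P_0:=\min_{[-X,X]}\tilde P\ge c$. If $U$ has no zeros, then $P_0\ge c\lambda$.

Let $\omega^2\le P_0/2$. The set where $\tilde P\ge\omega^2$ is then an interval $[x_-,x_+]$ containing $[-X,X]$. Put $p=\phi_x+\tilde S\phi$, so that $p_x=\tilde Sp+(\tilde P-\omega^2)\phi$. The function $G=|p|^2+(\omega^2-\tilde P)|\phi|^2$ has limits at most $4\omega^2$ at both ends, and

$$
G_x=2\tilde S\big(|p|^2-(\omega^2-\tilde P)|\phi|^2\big)-\tilde P_x|\phi|^2 .
$$

Outside $(x_-,x_+)$ the first term is bounded by $2|\tilde S|G$, and the second makes $G$ decrease as we move inward. Hence $|p(x_\pm)|\le C\omega$.

On $[x_-,x_+]$ put $\Sigma=\int_0^x\tilde S\,dx$, which is bounded, and $y=e^{-\Sigma}\,{\rm Re}(p\bar\phi)/|\phi|$. Then

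$$
y_x=e^{-\Sigma}\left[(\tilde P-\omega^2)|\phi|+\frac{({\rm Im}\,p\bar\phi)^2}{|\phi|^3}\right]
\ge e^{-\Sigma}(\tilde P-\omega^2)|\phi|=\big|(e^{-\Sigma}p)_x\big| .
$$

Since $|y(x_\pm)|\le C\omega$, we obtain $|p|\le C\omega$ on the whole line, and $P_0\int_{-X}^X|\phi|\,dx\le C\omega$. So $|\phi|\le C\omega$ at some point of $[-X,X]$. Integrating $(e^{\Sigma}\phi)_x=e^{\Sigma}p$ from that point gives (22) with $\Gamma=C$.

*Other frequencies, general case.* The solution that behaves as $e^{-i\omega x}$ at the horizon satisfies

$$
\phi_-(x)=e^{-i\omega x}+\int_{-\infty}^x\frac{\sin\omega(x-x')}{\omega}\,V(x')\,\phi_-(x')\,dx' .
$$

The kernel is bounded by $C\lambda(x-x')e^{\kappa x'}$. The $i$-th term of the iteration is therefore bounded by $(C\lambda e^{\kappa x}/\kappa^2)^i/(i!)^2$, and $|\phi|\le2|\phi_-|\le2e^{C\sqrt\lambda}$ for $x\le X$. Since $\omega^2\ge P_0/2\ge c$, this proves the first case of (22).

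*Other frequencies, no well.* Now $U$ increases up to a point $x_0$ and decreases after it. It has no zeros, because an isolated zero would produce a well. So the remaining range is $\omega^2\ge c\lambda$.

Let $V_0\ge1$ be a uniform bound for $|V-\lambda U|$. The previous paragraph covers any finite number of values of $\ell$, so we may assume $\omega^2\ge2V_0$. Moving from either end toward $x_0$, we cross at most three intervals, in the following order.

1. Where $\lambda U\le\omega^2-V_0$, the function $G=|\phi_x|^2+(\omega^2-\lambda U)|\phi|^2$ dominates $|\phi_x|^2+|\phi|^2$. It satisfies
$$G_x=-\lambda U_x|\phi|^2+2(V-\lambda U)\,{\rm Re}(\bar\phi\phi_x).$$
The first term has the favorable sign, so $G\le4\omega^2\exp\int|V-\lambda U|\,dx\le C\omega^2$.

2. Where $|\lambda U-\omega^2|\le V_0$, we have $U\ge\omega^2/2\lambda\ge c$, so this interval has bounded length. On it $|V-\omega^2|\le2V_0$, and Gronwall's inequality preserves the bound $|\phi_x|^2+|\phi|^2\le C\omega^2$.

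3. Where $\lambda U\ge\omega^2+V_0$, we have $V\ge\omega^2$. Thus $|\phi|^2$ is convex, and it is bounded by its values at the two ends of this interval.

Hence $|\phi|\le C\omega$, which completes the proof of (21). We did not assume that the critical points of $U$ are nondegenerate.

### B. Decay of each harmonic

Fix the origin of $x$ by $x=r+1+O(1/r)$ at infinity. By (18),

$$
2V+xV_x=-\frac{2(\ell+\frac n2)(\ell+\frac n2-1)}{r^3}+O(\lambda r^{-4}),
$$

which is negative for $x\ge X$ if $X$ is large. Let $w=e^{\kappa x/2}$ for $x\le X$ and $w=0$ for $x>X$. By (17) and (18) there is a constant $C_0$ such that, on the whole line,

$$
2V+xV_x\le C\lambda w,\qquad V+C_0w\ge cZ .\tag{23}
$$

Take data supported in $|x|\le R$. The conformal energy

$$
\mathcal K=\int\Big[\tfrac12(t+x)^2(u_t+u_x)^2+\tfrac12(t-x)^2(u_t-u_x)^2+(t^2+x^2)Vu^2\Big]dx
$$

satisfies, by (8) and (23),

$$
\frac{d\mathcal K}{dt}=2t\int(2V+xV_x)u^2dx\le C\lambda t\,I(t),\qquad I(t):=\int(1+x^2)\,w\,u^2dx .\tag{24}
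$$

Since $V$ need not be positive, we work with $J=\mathcal K+C_0\int(t^2+x^2)wu^2dx+E$. By (23),

$$
J(t)\ge ct^2E_{t/2}(t)+E .
$$

Let $t\ge8R+8$. On $|x|\le t/2$ we have $u^2\le Ct\,E_{t/2}(t)$, because $Z\ge c$ on $[0,1]$. Multiply the data at time $t$ by a fixed cutoff function of $x/t$, equal to one on $|x|\le t/4$ and supported in $|x|\le t/2$. The resulting solution has energy at most $CE_{t/2}(t)\le CJ(t)/t^2$. By finite speed of propagation, it agrees with $u$ on $|x|\le t/8$ up to time $9t/8$.

Applying (20) and (21) to this solution gives

$$
E_R(t')\le\frac{CJ(t)}{t^2}\quad(t\le t'\le\tfrac98t),\qquad
\int_t^{9t/8}I(t')\,dt'\le\frac{C\Gamma J(t)}{t^2}.\tag{25}
$$

In the second estimate the region $x<-t/8$ is handled by (19). It contributes at most $Ct^4e^{-\kappa t/16}E\le CE/t^2$.

Take $\Gamma\ge1$, and put $L=\lambda\Gamma$ and $t_0=(8R+8)L$. By (25) we can choose successively $t_{i+1}\in[\frac{17}{16}t_i,\frac98t_i]$ with $I(t_{i+1})\le C\Gamma J(t_i)/t_i^3$. This bounds the correction term in $J(t_{i+1})$ by $C\Gamma J(t_i)/t_i$. Equations (24) and (25) also give $\mathcal K(t_{i+1})-\mathcal K(t_i)\le CLJ(t_i)/t_i$. Therefore

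$$
J(t_{i+1})\le J(t_0)+C\sum_{i'\le i}\frac{L}{t_{i'}}\,J(t_{i'}) .
$$

The sum $\sum L/t_i$ is bounded by a constant, so the discrete Gronwall inequality yields $J(t_i)\le CJ(t_0)$. At time $t_0$ the solution is supported in $|x|\le t_0+R$, so $J(t_0)\le Ct_0^2E$ by (19) and (20). Using (25) for $t\ge t_0$ and (20) for $t\le t_0$, we arrive at

$$
E_R(t)\le C\min\Big\{1,\frac{L^2}{t^2}\Big\}E,\qquad
L\le\begin{cases}Ce^{C\ell}&\text{in all cases},\\ C\ell^2&\text{if $U$ has no well.}\end{cases}\tag{26}
$$

### C. Long lived perturbations in a well

Suppose that $U$ has a well $x_1<x_2<x_3$ inside $(-R,R)$. Choose $\delta>0$ so that $U\ge U(x_2)+3\delta$ within distance $2\delta$ of $x_1$ and of $x_3$. Let $\varphi>0$ be the normalized Dirichlet ground state of $\mathcal H$ on $[x_1,x_3]$, with eigenvalue $\omega^2$.

By (20), $\omega\ge c$. A fixed test function near $x_2$ shows that $\omega^2\le\lambda(U(x_2)+\delta)+C$. In particular $\int\varphi_x^2dx\le C\lambda$, so $\varphi\le C\ell$.

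For large $\ell$ we then have $\varphi_{xx}\ge\delta\lambda\varphi$ on $[x_1,x_1+2\delta]$. A Wronskian comparison shows that $\varphi/\sinh\big(\sqrt{\delta\lambda}\,(x-x_1)\big)$ is nondecreasing there. Hence $\varphi\le e^{-c\ell}$ on $[x_1,x_1+\delta]$. By convexity, $\varphi_x$ is also exponentially small on $[x_1,x_1+\delta/2]$. The same holds near $x_3$.

Cutting $\varphi$ off within distance $\delta/2$ of the endpoints gives a smooth, compactly supported function $\varphi_\ell$ with

$$
\|\varphi_\ell\|_{L^2}\to1,\qquad\|(\mathcal H-\omega^2)\varphi_\ell\|_{L^2}\le e^{-2c_1\ell}
$$

for some $c_1>0$ and all large $\ell$.

Let $u$ be the solution with data $(0,\varphi_\ell)$, and let $u_0=\varphi_\ell\,\omega^{-1}\sin\omega t$. Both have energy $1+o(1)$, and $u_0$ is supported in $|x|\le R$. Duhamel's formula gives $E[u-u_0]^{1/2}\le Cte^{-2c_1\ell}$. By (20), for large $\ell$,

$$
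E_R(t)\ge cE\qquad(0\le t\le e^{c_1\ell}).\tag{27}
$$

We can now sum over harmonics. By (26), $d_k(t)\le C\sup_\ell\ell^{-2k}\min\{1,L^2/t^2\}$. Without wells this is at most $Ct^{-\min(k,2)}$. In general it is at most $C(\ln t)^{-2k}$, as one sees by separating the cases $e^{C\ell}\le\sqrt t$ and $e^{C\ell}>\sqrt t$. If there is a well, (27) with $\ell$ of order $c_1^{-1}\ln t$ gives the matching lower bound. We have proved the following.

**Theorem 1.** *Consider an asymptotically flat Lovelock black hole satisfying (4) and (11). Its perturbations obey the uniform bound (20). Let $k>0$ and $t\ge2$. If none of $U_{\rm T},U_{\rm V},U_{\rm S}$ has a well, then for every $R$*

$$
d_k(t)\le C\,t^{-\min(k,2)} .\tag{28}
$$

*If one of them has a well, then for every sufficiently large $R$*

$$
\frac{c}{(\ln t)^{2k}}\le d_k(t)\le\frac{C}{(\ln t)^{2k}} .\tag{29}
$$

In the second case slow decay also occurs for a single smooth perturbation. By the radial equation, each derivative of $\varphi_\ell$ grows at most polynomially in $\ell$. Superposing the solutions above with amplitudes $e^{-\sqrt\ell}$, one harmonic for each large $\ell$, thus gives smooth data of compact support. By (27) and orthogonality, the local energy is at least $c\exp(-C\sqrt{\ln t})$, which decays more slowly than any power of $t$.

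## V. APPLICATION: THE CRITICAL MASS OF EGB BLACK HOLES

Let $W$ be given by (3) with $\alpha>0$. We use the radial variable

$$
z=\frac1{1+2a\psi}=\Big(1+\frac{4am}{r^{n+1}}\Big)^{-1/2}\in(0,1),
$$

which increases with $r$. Write $N=n-2$, $b=N^2-1$ and $s=1-f$. From $\theta z=\frac{n+1}2z(1-z^2)$ we get

$$
\begin{gathered}
v=\frac{n-3+(n+1)z^2}{2},\qquad \theta v=(2v-N+1)(N+1-v)>0,\\
B_{\rm T}=3N-v-\frac bv,\qquad B_{\rm S}=3v-3N+\frac bv .
\end{gathered}\tag{30}
$$

Thus $v$ increases from $(N-1)/2$ to $N+1$, and (4) holds. Up to normalization, the $B_A$ agree with the speeds in [10,11]. We also have

$$
\tau=qs,\qquad q=\frac{(n+1)(1+z)}{2},\qquad \gamma=\frac{(q-2)s}{1-s},\qquad Q=v+\frac{2v}{q-2}.\tag{31}
$$

Eliminating $r$ from (2) gives

$$
\tilde\mu=\mathcal M(z)\,s^{(n+1)/2},\qquad
\mathcal M(z)=\frac n4\big[(n-1)(n-2)\big]^{\frac{n-1}2}\,\frac{(1+z)\,z^{(n-3)/2}}{(1-z)^{(n-1)/2}} .\tag{32}
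$$

The function $\mathcal M$ is increasing, and the exterior is the region $\mathcal M(z)>\tilde\mu$. For $n=3$ a horizon exists only if $\tilde\mu>3/2$.

Condition (11) can be read off from (30).

- For $n=3$, $B_{\rm T}>0$ and $B_{\rm S}=3(v-1)$. So (11) means $\tilde\mu\ge\mu_c:=\mathcal M(1/\sqrt2)=\frac92+3\sqrt2$.
- For $n=4$, $B_{\rm S}=3(v-1)^2/v$, and $B_{\rm T}$ changes sign at $v=3-\sqrt6$. So (11) means $\tilde\mu\ge\mu_c:=\mathcal M\big(1/(\sqrt{15}+\sqrt{10})\big)$.
- For $n\ge5$, the quadratic $vB_{\rm S}$ has discriminant $12-3N^2<0$. The concave function $B_{\rm T}$ has end values $(N-3)/2$ and $N$. So all $B_A$ are positive, and we set $\mu_c=0$.

These are the instability thresholds of [5,7]. It remains to decide when there is a well.

### A. Circular orbits in the outer region

Where $B_A>0$, put $g_A=\theta\ln B_A$. Then $\theta\ln U_A=g_A-2+\gamma$, so $U_A'>0$ wherever $g_A\ge2$. By (6), $\theta\gamma=-\gamma(Q-2+\gamma)$. At a critical point of $U_A$ we therefore have $g_A<2$ and

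$$
\theta^2\ln U_A=\theta g_A-(2-g_A)(Q-g_A).\tag{33}
$$

For $v>1$ we have $v+1<Q<v+2$. The upper bound follows from (31) and $z^2<z$. The lower bound is equivalent to

$$
\frac{n-3}2+(n+1)\,z\Big(z-\frac12\Big)>0 .
$$

This holds for $n\ge4$ because $z(z-\frac12)\ge-\frac1{16}$, and for $n=3$ because $z>1/\sqrt2$. In particular $Q>2$, so a critical point with $\theta g_A\le0$ is a strict maximum.

Define $v_c=2b/(3N)$. We show that, in the region $v>1$,

$$
\begin{gathered}
\text{every critical point of $U_{\rm V}$ or $U_{\rm S}$ with $v\ge N-1$,}\\
\text{and every critical point of $U_{\rm T}$ with $v\ge v_c$, is a strict maximum.}
\end{gathered}\tag{34}
$$

*Vector type.* The function

$$
g_{\rm V}=3N+1-2v-\frac bv=2-\frac{(2v-N-1)(v-N+1)}{v}
$$

is positive and concave in $v$. It equals $2$ at $v_o=\max\{1,N-1\}$. It is therefore decreasing at every $v>v_o$ where $g_{\rm V}<2$.

*Scalar type.* We have $g_{\rm S}=\eta\,g_{\rm V}$, with

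$$
\eta=\frac{3v^2-b}{3v^2-3Nv+b}=2+\frac{3\,[1-(v-N)^2]}{3v^2-3Nv+b}.
$$

For $v_o\le v\le N$ we have $\eta\ge2$, and concavity gives $g_{\rm V}\ge\min\{2,1+1/N\}>1$. So $g_{\rm S}>2$, and there is no critical point in this range. For $v\ge N$, both $\eta$ and $g_{\rm V}$ are positive and decreasing, so $\theta g_{\rm S}\le0$.

*Tensor type.* Since $B_{\rm T}=v-1+g_{\rm V}$,

$$
g_{\rm T}=\Big(\frac bv-v\Big)\frac{g_{\rm V}}{v-1+g_{\rm V}} .
$$

For $v\ge v_c$, the $v$-derivative of $g_{\rm V}/v$ is $(2b/v-3N-1)/v^2<0$, so $g_{\rm V}/(v-1)$ also decreases. For $v\le\sqrt b$, both factors of $g_{\rm T}$ are then nonnegative and decreasing, and $\theta g_{\rm T}\le0$.

For $v\ge\sqrt b$ we have $g_{\rm T}\le0$. Using the concavity of $B_{\rm T}$ and $v<N+1$,

$$
\theta g_{\rm T}=\frac{(\theta v)^2}{B_{\rm T}}\frac{d^2B_{\rm T}}{dv^2}+(3N+1-4v)g_{\rm T}-g_{\rm T}^2\le(v+2)|g_{\rm T}|<(2-g_{\rm T})(Q-g_{\rm T}).
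$$

So (33) is negative here too. This proves (34).

### B. Five and six dimensions

Define

$$
\mu_*=\mu_c\quad(n=3),\qquad
\mu_*=\mathcal M(1/\sqrt5)=\frac{6^{3/2}(\sqrt5+1)}{(\sqrt5-1)^{3/2}}\quad(n=4).\tag{35}
$$

For $\tilde\mu\ge\mu_*$ the exterior lies in $v>1$. Since $N-1\le1$ and $v_c\le1$, statement (34) covers the whole exterior, and there is no well.

For $n=4$ and $\mu_c\le\tilde\mu<\mu_*$, the point $v=1$ lies outside the horizon. There $U_{\rm S}$ has a double zero, which is the bottom of a well.

### C. Seven and more dimensions

Now $N\ge3$, so $1<v_c<N-1$. The value $v_c$ corresponds to

$$
z_c^2=\frac{(n-3)(n+2)}{3(n-2)(n+1)}.
$$

Define

$$
\begin{gathered}
\mu_*=\max_{0\le z\le z_c}F(z),\qquad F=\mathcal M(z)\left[\frac{\Delta}{q-2+\Delta}\right]^{(n+1)/2},\\
\Delta=\max\{2-g_{\rm S},0\},\qquad
g_{\rm S}=\frac{(2v-N+1)(N+1-v)(3v^2-b)}{v\,(3v^2-3Nv+b)} .
\end{gathered}\tag{36}
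$$

The function $F$ is continuous on $[0,z_c]$ and contains no parameter other than $n$. It is positive for small $z>0$, so $0<\mu_*<\infty$. For example, when $n=5$ the point $v=3/2$ has $g_{\rm S}=-5/3$ and gives $\mu_*>71$.

By (31) and (32), a point lies in the exterior and has $U_{\rm S}'<0$ if and only if $\tilde\mu<F(z)$.

Suppose first that $\tilde\mu<\mu_*$. Then $U_{\rm S}'<0$ at some exterior point with $v\le v_c$. Farther out, at $v=N-1$, we have $g_{\rm S}=4$ and hence $U_{\rm S}'>0$. So $U_{\rm S}$ has a well.

Now let $\tilde\mu\ge\mu_*$. From (30),

$$
\frac{d}{dv}\frac{B_{\rm S}}{v}=-\frac{d}{dv}\frac{B_{\rm T}}{v}=\frac{3N(v-v_c)}{v^3}.
$$

Thus $g_{\rm S}\le g_{\rm V}\le g_{\rm T}$ for $v\le v_c$, and the order is reversed for $v\ge v_c$.

By (36), $U_{\rm S}'\ge0$ on the part of the exterior with $v\le v_c$. By the ordering, the same holds for $U_{\rm V}$ and $U_{\rm T}$. Together with (34), this shows that $U_{\rm T}$ has no well.

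For the other two types it remains to treat $v_c\le v\le N-1$. It suffices to show $U_{\rm V}'\ge0$ there, since $g_{\rm S}\ge g_{\rm V}$ then gives $U_{\rm S}'\ge0$.

If $N\ge4$, then $v_c\ge(N+1)/2$. So $g_{\rm V}\ge2$ on the whole interval, and $U_{\rm V}'>0$.

If $N=3$, the interval is $[16/9,2]$. On it $g_{\rm V}\ge35/18$ and $Q<4$, and at its right end $g_{\rm V}=2$. At a critical point with $v<2$, equation (33) becomes

$$
\theta^2\ln U_{\rm V}=\frac{2(2-v)}{v}\Big[(2+v)g_{\rm V}-(2-v)(Q-g_{\rm V})\Big]>0 .
$$

So $U_{\rm V}'$ cannot pass from nonnegative to negative values. It starts nonnegative, either at $v_c$ or at the horizon, and therefore stays nonnegative.

Hence none of the three potentials has a well when $\tilde\mu\ge\mu_*$. Theorem 1 now gives our main result.

**Theorem 2.** *Consider the asymptotically flat EGB black hole with $\alpha>0$ in any dimension $D\ge5$. Let $\mu_c$ be as above, and let $\mu_*$ be given by (35) or (36).*

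1. *If $\tilde\mu\ge\mu_*$, perturbations are uniformly bounded and obey the polynomial estimate (28).*
2. *If $\mu_c\le\tilde\mu<\mu_*$, perturbations are uniformly bounded and their decay rate is exactly the logarithmic rate (29). This range is nonempty if and only if $D\ge6$.*

*In the remaining range $\tilde\mu<\mu_c$ there are exponentially growing modes [3-5].*

## VI. CONCLUSIONS

Mode analysis divides EGB black holes into stable and unstable ones, and finds no instability for $D\ge7$. We have shown that, for every $D\ge6$, the stable class splits in two at an explicit mass $\mu_*$.

At and above $\mu_*$, the local energy decays at least as $t^{-2}$, at the cost of two angular derivatives. Below $\mu_*$, suitable perturbations of multipole $\ell$ survive for a time exponential in $\ell$, and no number of angular derivatives restores a power law. The transition is always set by the scalar sector: a tensor or vector well can exist only if a scalar well is already present.

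The estimates concern the gauge invariant master fields on compact regions of the exterior, with compactly supported data. The threshold $\mu_*$ and the rate (29) are sharp. We do not claim that the power in (28) is optimal.

All our results are linear. Logarithmic decay is often taken as a sign of nonlinear instability [16]. Whether EGB black holes with $\mu_c\le\tilde\mu<\mu_*$ are nonlinearly unstable remains open.
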